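\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, stmaryrd}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{repmain}{Theorem \ref{main}}
\newtheorem*{repexplicit}{Theorem \ref{explicit}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\mathrm{wt}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf\Large Minimum percolating sets of the Hamming graphs\\ for all thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the $r$-neighbor bootstrap percolation on a graph $G$, some vertices are activated at the start, and an inactive vertex is activated as soon as $r$ of its neighbors are active. Let $m(G,r)$ be the least number of initially activated vertices from which all of $G$ is activated. For the Hamming graph $K_n^d$, we give an explicit quantity $M(n,d,r)$ and prove that
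$$M(n,d,r)\le m(K_n^d,r)\le\big(1+O(d^{-1/25})\big)M(n,d,r)$$
for all $n\ge2$ and all thresholds $1\le r\le(n-1)d$, with an absolute implied constant. This determines $m(K_n^d,r)$ asymptotically whenever $d$ tends to infinity, however $n$ and $r$ depend on $d$. For example, a smallest percolating set for the majority rule on the hypercube has $(1+o(1))2^d/\sqrt{2\pi d}$ vertices. The known lower bound from edge bootstrap percolation turns out to be asymptotically sharp for $r\le nd/2$, but not in general. For larger thresholds, the answer comes from a new algebraic inequality.
\end{abstract}

\section{Introduction}

Bootstrap percolation is a monotone cellular automaton on a graph. It goes back to the 1979 work of Chalupa, Leath and Reich \cite{cha} on disordered magnets. It also serves as a model for the spread of influence in networks, where percolating sets are known as target sets or irreversible dynamic monopolies.

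All graphs in this paper are finite and simple. Let $G$ be a graph and let $r$ be a positive integer, called the {\sl threshold}. In the {\sl $r$-neighbor bootstrap percolation process}, the vertices of a set $A\subseteq V(G)$ are activated first. In each later round, every vertex with at least $r$ active neighbors is activated, and active vertices stay active. The set $A$ is {\sl percolating} if every vertex is eventually activated. The basic extremal problem is to find the minimum size $m(G,r)$ of a percolating set.

The main source of lower bounds has been an edge version of the process, in which an edge is activated once one of its endpoints lies on $r$ active edges. Let $m_e(G,r)$ be the minimum size of a set of edges that activates all edges. This is the weak saturation number in $G$ of the star with $r+1$ edges. As observed in \cite{mor},
\begin{equation}\label{edge}
m(G,r)\ge\frac{m_e(G,r)}{r}.
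\end{equation}

We use the following notation. Put $\br{n}=\{0,1,\ldots,n-1\}$, and write $\alpha^+=\max\{\alpha,0\}$ for real $\alpha$. The {\sl Hamming graph} $K_n^d$ has vertex set $\br{n}^d$, and two vertices are adjacent if they differ in exactly one coordinate, which is the {\sl direction} of the edge. Thus $K_n^d$ is regular of degree $(n-1)d$, and $K_2^d$ is the hypercube. Nothing is ever activated when $r>(n-1)d$, so only $r\le(n-1)d$ is of interest. The {\sl height} $\|x\|$ of a tuple $x$ is the sum of its components, and its {\sl weight} $\wt(x)$ is the number of its nonzero components. The $i$th unit vector is denoted by $e_i$.

Morrison and Noel \cite{mor} proved that
\begin{equation}\label{BB}
m(K_2^d,r)=\frac{1+o(1)}{r}\binom{d}{r-1}
\end{equation}
for fixed $r$ and $d\to\infty$, confirming a conjecture attributed to Balogh and Bollob\'as \cite{balbol}. They also found $m(K_2^d,3)$ exactly. B\'erczi and Wagner \cite{ber} improved the second order term of the upper bound, and Noel \cite{noel} recently determined $m(K_2^d,4)$ for infinitely many $d$. For $n>r$, Balister, Bollob\'as, Lee and Narayanan \cite{balister} showed that $m(K_n^d,r)$ lies between $(r/d)^d$ and roughly $r^d/(2d!)$. Bidgoli, Mohammadian and Tayfeh-Rezaie \cite{bid} settled the case $d=2$ and proved that $m(K_n^d,r)=(1+o(1))r^d/(d+1)!$ if $n>r$, $d\to\infty$ and $d=o(\sqrt r)$.

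Using the polynomial method of Hambardzumyan, Hatami and Qian \cite{ham}, Miralaei, Mohammadian and Tayfeh-Rezaie \cite{mir} computed $m_e(K_n^d,r)$ for all $r\le(n-1)d$. Their formula is equivalent to
\begin{equation}\label{me}
m_e(K_n^d,r)=\sum_{x\in\br{n}^d}\big(r-\|x\|\big)^+,
\end{equation}
as one sees by grouping the vertices according to the numbers $i_j=|\{\ell \,|\, x_\ell\ge j\}|$. They deduced that \eqref{BB} also holds for $K_n^d$ when $n$ and $r$ are fixed, and they posed the problem of finding $m(K_n^d,r)$ in general.

In all the high-dimensional results on $m(K_n^d,r)$ above, the threshold is only an $O(1/d)$ fraction of the degree. We solve the problem asymptotically for every threshold. For integers $a$ with $0\le a<r/d$, let
$$M_a(n,d,r)=\frac{1}{r-ad}\sum_{x\in\br{n}^d}\Big(r-\sum_{i=1}^d\max\{x_i,a\}\Big)^+,$$
and let $M(n,d,r)$ be the largest of these numbers.

\begin{theorem}\label{main}
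There is an absolute constant $C_0$ such that, for all integers $n\ge2$, $d\ge1$ and $1\le r\le(n-1)d$,
$$M(n,d,r)\le m(K_n^d,r)\le\big(1+C_0d^{-1/25}\big)M(n,d,r).$$
\end{theorem}

\noindent So $m(K_n^d,r)$ is determined up to an absolute constant factor for all parameters, and up to a factor $1+o(1)$ whenever $d\to\infty$. We have not optimized the exponent $1/25$.

By \eqref{me}, the term $M_0(n,d,r)$ is the bound \eqref{edge}. The other terms are needed for large thresholds. To describe their effect, define a function $\mu_n$ on $[\frac{n-1}{2},n-1]$ by
$$\mu_n(\lambda)=1-\frac{(n-a)(n-a-1)}{2n(\lambda-a)}\qquad\text{if }\ \frac{n+a-1}{2}\le\lambda\le\frac{n+a}{2}\ \text{ and }\ a\in\br{n-1}.$$
The $a$th piece increases from $a/n$ to $(a+1)/n$, so $\mu_n$ is well defined and continuous.

\begin{theorem}\label{explicit}
Let $d$ tend to infinity, and let the integers $n\ge2$ and $1\le r\le(n-1)d$ depend on $d$ arbitrarily.
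\begin{itemize}
\item[{\rm (i)}] If $r\le nd/2$, then $m(K_n^d,r)=(1+o(1))\,m_e(K_n^d,r)/r$.
\item[{\rm (ii)}] If $r\ge\alpha(n-1)d$ for a fixed $\alpha>1/2$, then $m(K_n^d,r)=(1+o(1))\,\mu_n(r/d)\,n^d$.
\end{itemize}
\end{theorem}

\noindent The range in (i) is best possible, in the sense that its conclusion fails when $n\ge3$ is fixed and $r/d\to\lambda>n/2$. On the hypercube, (i) covers all thresholds. It shows that \eqref{BB} holds for all $r=o(d)$ and, more generally, that
\begin{equation}\label{linear}
m(K_2^d,r)=\big(1+o(1)\big)\left(\frac{1-\alpha}{1-2\alpha}\right)^2\frac1r\binom{d}{r-1}\qquad\text{if }\ \frac rd\to\alpha<\frac12 .
\end{equation}
For the majority rule and any fixed $n$, we obtain
\begin{equation}\label{majority}
m\left(K_n^d,\left\lceil\frac{(n-1)d}{2}\right\rceil\right)=\big(1+o(1)\big)\,n^d\sqrt{\frac{n+1}{6\pi(n-1)d}} .
\end{equation}

The paper proceeds as follows. Section \ref{alg} contains an inequality for orderings of $\br{n}^d$ which implies the lower bound. In Section \ref{ball}, we collect estimates for a random vertex of height less than $r$. In Section \ref{constr}, we construct the percolating sets and prove both theorems. We also show there that the lower bound is not asymptotically exact for $d=3$ and $r\to\infty$.

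\section{The algebraic lower bound}\label{alg}

From now on, $n\ge2$, $d\ge1$, $V=\br{n}^d$, $D=(n-1)d$ and $1\le r\le D$. An {\sl ordering} is a linear order $\prec$ on $V$. Given an ordering, let $\kappa_i(v)$ be the number of neighbors of $v$ in direction $i$ that precede $v$. If the vertices are ordered by increasing height, with ties broken arbitrarily, then $\kappa_i(v)=v_i$. The next theorem says that this ordering is extremal.

As in \cite{ham}, the proof attaches a univariate polynomial to each vertex, and as in \cite{balister}, it propagates zeros along lines. The additional idea is to give each direction one root, whose multiplicity may be any nondecreasing function of $\kappa_i(v)$.

\begin{theorem}\label{order}
Let $b$ be a positive integer and let $g$ be a nondecreasing function from $\br{n}$ to the nonnegative integers. Then, for every ordering,
\begin{equation}\label{ineq}
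\sum_{v\in V}\Big(b-\sum_{i=1}^d g\big(\kappa_i(v)\big)\Big)^+\ge\sum_{x\in V}\Big(b-\sum_{i=1}^d g(x_i)\Big)^+ .
\end{equation}
\end{theorem}

\begin{proof}
Let $U$ be the real vector space of all polynomials
$$F(\xi_1,\ldots,\xi_d,t)=\sum_{x\in V}P_x(t)\prod_{i=1}^d\xi_i^{x_i}(t-i)^{g(x_i)},$$
where each $P_x$ is zero or has degree less than $b-\sum_i g(x_i)$. Its dimension is the right hand side of \eqref{ineq}. For $v\in V$, put $F_v(t)=F(v_1,\ldots,v_d,t)$. This polynomial has degree less than $b$. Since $F$ has degree less than $n$ in each $\xi_i$, we have $F=0$ whenever $F_v=0$ for all $v\in V$.

We claim that if $F_u=0$ for $k$ distinct neighbors $u$ of $v$ in direction $i$, then $(t-i)^{g(k)}$ divides $F_v$. Substitute $\xi_j=v_j$ for all $j\ne i$. The result has the form $\sum_{\ell=0}^{n-1}Q_\ell(t)\xi_i^\ell$, where $(t-i)^{g(\ell)}$ divides $Q_\ell$. Now reduce modulo $(t-i)^{g(k)}$. The terms with $\ell\ge k$ vanish because $g$ is nondecreasing. What remains is a polynomial in $\xi_i$ of degree less than $k$, with coefficients in the real vector space $\mathbb{R}[t]/((t-i)^{g(k)})$, that vanishes at $k$ distinct real numbers. As a Vandermonde matrix is invertible, all its coefficients are zero. Putting $\xi_i=v_i$ proves the claim.

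Impose the conditions $F_v=0$ one at a time, following the ordering. Suppose that $F_u=0$ for all $u\prec v$. The polynomials $t-1,\ldots,t-d$ are pairwise coprime, so by the claim $F_v$ is a multiple of $\prod_i(t-i)^{g(\kappa_i(v))}$. The multiples of degree less than $b$ form a space of dimension $(b-\sum_i g(\kappa_i(v)))^+$. Hence the condition $F_v=0$ lowers the dimension by at most this number. We start with $U$ and end with $\{0\}$, and \eqref{ineq} follows.
\end{proof}

\begin{proposition}\label{lower}
We have $m(K_n^d,r)\ge M(n,d,r)$.
\end{proposition}

\begin{proof}
Let $A$ be a percolating set and let $0\le a<r/d$ be an integer. List the vertices of $A$ first and then the other vertices in order of activation. Apply Theorem \ref{order} with $b=r-ad$ and $g(k)=(k-a)^+$. The right hand side of \eqref{ineq} is $bM_a(n,d,r)$. If $v\notin A$, then $\sum_i g(\kappa_i(v))\ge\sum_i\kappa_i(v)-ad\ge b$, so $v$ contributes nothing to the left hand side. Each vertex of $A$ contributes at most $b$. Thus $|A|\ge M_a(n,d,r)$.
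\end{proof}

\begin{remark}
For $d=2$, the choice $a=\lceil r/2\rceil-1$ gives $\lfloor(r+1)^2/4\rfloor$, which is the exact value of $m(K_n^2,r)$ found in \cite{bid}.
\end{remark}

\section{Random vertices of bounded height}\label{ball}

For the rest of the paper, let
$$B=\big\{x\in V \,\big|\, \|x\|<r\big\}\qquad\text{and}\qquad W=\sum_{x\in B}\big(r-\|x\|\big)=rM_0(n,d,r).$$
Let $X=(X_1,\ldots,X_d)$ be a uniformly random element of $B$, and put $\sigma=r-\|X\|$ and $s=\E\sigma=W/|B|$. Note that $\sigma\ge1$ and $d\,\E X_1=r-s$.

More generally, let $B(\ell,j)=\{x\in\br{n}^\ell \,|\, \|x\|<j\}$ and $\beta_\ell(j)=|B(\ell,j)|$. Then $\beta_0$ is the indicator function of the positive integers and $\beta_\ell(j)=\sum_{a=0}^{n-1}\beta_{\ell-1}(j-a)$. It is well known that a convolution of log-concave sequences without internal zeros is log-concave. Therefore each $\beta_\ell$ is log-concave.

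We use the Chernoff bound in the following form. If $S$ is a sum of independent random variables with values in $[0,1]$, then
\begin{equation}\label{chernoff}
\PP\big(|S-\E S|\ge\delta\nu\big)\le2e^{-\delta^2\nu/3}\qquad\text{for all }\nu\ge\E S\text{ and }0<\delta\le1 .
\end{equation}
Its standard proof uses independence only to bound $\E e^{\theta S}$ from above by the product of the corresponding expectations for the summands. The next lemma is an instance of results of Efron \cite{efron} and of Joag-Dev and Proschan \cite{joag}. We include the short argument.

\begin{lemma}\label{NA}
Let $\varphi:\br{n}\to[0,1]$ be monotone and let $I\subseteq\{1,\ldots,d\}$. Then $S=\sum_{i\in I}\varphi(X_i)$ satisfies \eqref{chernoff}.
\end{lemma}

\begin{proof}
We first show by induction on $\ell$ that, for $j\ge1$, uniform elements $Y\in B(\ell,j)$ and $Y'\in B(\ell,j+1)$ can be coupled so that $Y\le Y'$ in every coordinate. This is trivial for $\ell=0$. For $\ell\ge1$, the probabilities that $Y_1$, $Y_1'$ and $Y_1+1$ equal $a$ are respectively proportional to
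$$\beta_{\ell-1}(j-a)\mathbf{1}_{0\le a\le n-1},\qquad\beta_{\ell-1}(j+1-a)\mathbf{1}_{0\le a\le n-1},\qquad\beta_{\ell-1}(j+1-a)\mathbf{1}_{1\le a\le n}.$$
The ratio of the second to the first is nondecreasing in $a$ by log-concavity, and the ratio of the third to the second is clearly nondecreasing. So the three laws are stochastically increasing, and the quantile coupling gives $Y_1\le Y_1'\le Y_1+1$. Given these values, the remaining coordinates are uniform on $B(\ell-1,j-Y_1)$ and $B(\ell-1,j+1-Y_1')$. The second height bound exceeds the first by $0$ or $1$, so the induction hypothesis completes the coupling.

It follows that the law of the other coordinates of $X$, given $X_{i_0}=a$, is stochastically decreasing in $a$. Let $\psi=e^{\theta\varphi}$ with $\theta$ real, and let $i_0\in I$. The functions $\psi(a)$ and $\E[\prod_{i\in I\setminus\{i_0\}}\psi(X_i) \,|\, X_{i_0}=a]$ are monotone in opposite directions, so they are negatively correlated. Induction on $|I|$ gives $\E e^{\theta S}\le\prod_{i\in I}\E\psi(X_i)$, as required.
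\end{proof}

\begin{lemma}\label{facts}
The following statements hold.
\begin{itemize}
\item[{\rm (i)}] $|B|\le(d+1)W/r$.
\item[{\rm (ii)}] If $d\ge3$, then each of $\sigma,X_1,\ldots,X_d$ exceeds $16s\ln d$ with probability at most $d^{-3}$.
\item[{\rm (iii)}] $s\le(r-D/2)^++8r/\sqrt d+2$.
\item[{\rm (iv)}] $\PP(X_1\le n-1-j)\ge1-j/n$ for $j\in\br{n}$, and $\PP(X_1\ge1)\ge\min\{\frac13,\frac{r-s}{4d}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For integers $j\ge0$, let $q(j)=\PP(\sigma>j)=\beta_d(r-j)/\beta_d(r)$. Then $s=\sum_{j\ge0}q(j)$, and log-concavity gives $q(i+j)\le q(i)q(j)$. The injection $x\mapsto x-je_1$ shows that $\PP(X_1\ge j)\le q(j)$.

(i) Summing the last inequality gives $\E X_1\le s$. So $r-s\le ds$, which is (i).

(ii) Markov's inequality gives $q(\lceil3s\rceil)\le1/3$, and hence $q(\lceil3s\rceil\lceil3\ln d\rceil)\le d^{-3}$. It remains to note that $\lceil3s\rceil\lceil3\ln d\rceil\le16s\ln d$.

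(iii) Let $1\le j\le n-1$. Given $X_2,\ldots,X_d$, the variable $X_1$ is uniform on $\{0,\ldots,T\}$, where $T=\min\{n-1,r-1-X_2-\cdots-X_d\}$. Since $T\ge j$ whenever $\sigma>j$, we get $\E X_1\ge jq(j)/2$. Together with the submultiplicativity of $q$, this gives
$$r-s\ge\frac{dj}{2}\,q(j)\qquad\text{and}\qquad s\le j+q(j)s .$$
If $\lceil4r/d\rceil\le n-1$, take $j=\lceil4r/d\rceil$. Then $q(j)\le1/2$, and so $s\le2j\le8r/d+2$. Otherwise $n-1<4r/d$, and we take $j=n-1$. As $q(j)\ge1-j/s$, we obtain
$$s\le r-\frac D2+\frac{d(n-1)^2}{2s}\le r-\frac D2+\frac{8r^2}{ds}.$$
This proves (iii) if $s\ge r/\sqrt d$, and (iii) is trivial otherwise.

(iv) The numbers $\pi_a=\PP(X_1=a)$, for $a\in\br{n}$, are proportional to $\beta_{d-1}(r-a)$. They are nonincreasing, which gives the first inequality. If $\PP(X_1\ge1)\le1/3$, then $\pi_1\le\pi_0/2$, and log-concavity gives $\pi_a\le2^{1-a}\pi_1$ for $a\ge1$. Hence $(r-s)/d=\E X_1\le4\pi_1$.
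\end{proof}

\section{Percolating sets for all thresholds}\label{constr}

In this section, we prove the upper bound separately for small, large and intermediate thresholds. All implied constants are absolute. Each construction rests on the following standard observation; compare \cite{ack}.

\begin{lemma}\label{principle}
Fix an ordering and a set $A\subseteq V$. Call a vertex outside $A$ {\sl stuck} if fewer than $r$ of its neighbors precede it or belong to $A$. Then $A$ together with the stuck vertices is a percolating set.
\end{lemma}

\begin{proof}
The first vertex in the ordering that is never activated would have at least $r$ neighbors that are eventually activated, which is impossible.
\end{proof}

For small thresholds, we adapt the construction behind \eqref{BB} using modular sums. Such sums are a classical tool for packings and coverings; see Kuzyurin \cite{kuz} and Graham and Sloane \cite{gra}.

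\begin{lemma}\label{small}
If $r^2\le d$, then $m(K_n^d,r)\le(1+O(r^2/d))W/r$.
\end{lemma}

\begin{proof}
The number $N_j$ of vertices of height $j$ satisfies $\binom dj\le N_j\le\binom{d+j-1}{j}$. Therefore $N_r/d\le(1+O(r^2/d))N_{r-1}/r$ and $\sum_{j\le r-2}N_j=O(r/d)N_{r-1}$.

Order the vertices by height and choose a residue $\gamma$ modulo $d$ uniformly at random. Let $A$ consist of all vertices of height at most $r-2$ and all vertices $x$ of height $r$ with $\sum_j jx_j\equiv\gamma$. Only a vertex $x$ of height $r-1$ can be stuck. For such $x$, the unique $i\in\{1,\ldots,d\}$ with $i+\sum_j jx_j\equiv\gamma$ is uniformly distributed, and $x+e_i\in A$ if $x_i=0$. So $x$ is stuck with probability at most $r/d$. The percolating set of Lemma \ref{principle} thus has expected size at most $N_r/d+O(r/d)N_{r-1}$. Since $N_{r-1}\le W$, the result follows.
\end{proof}

For large thresholds, the proof of Proposition \ref{lower} suggests activating $a$ or $a+1$ vertices of every maximal clique. We combine this with a biased random ordering.

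\begin{lemma}\label{large}
If $r\ge D/2$, then
$$\mu_n(r/d)\,n^d\le M(n,d,r)\qquad\text{and}\qquad m(K_n^d,r)\le\big(\mu_n(r/d)+O(d^{-1/3})\big)n^d .$$
\end{lemma}

\begin{proof}
The average of $\max\{j,a\}$ over $j\in\br{n}$ is $a+(n-a)(n-a-1)/(2n)$. Take $a$ as in the definition of $\mu_n(r/d)$, so that $a<r/d$. Dropping the positive parts in the definition of $M_a(n,d,r)$ gives the first inequality.

On the $a$th piece, we have $\lambda-a\ge(n-a-1)/2$, and so $0\le\mu_n'(\lambda)\le4/n$. Put $\delta=d^{-1/3}$ and $\lambda=\min\{r/d+\delta(n-1),\,n-1\}$. Then $\mu_n(\lambda)\le\mu_n(r/d)+4\delta$. Color each vertex by its height modulo $n$, viewed as an element of $\br{n}$. In each direction, a vertex has exactly one neighbor of each color other than its own. If $\lambda=n-1$, then the complement of a color class is a percolating set of size $\mu_n(\lambda)n^d$, and we are done.

Assume that $\lambda<n-1$. Write $\lambda=a+(k+\eta)/2$ with $a\in\br{n-1}$, $k=n-1-a$ and $\eta\in[0,1]$. Set
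$$\gamma=\frac{k+\eta}{2k}\in\Big[\frac12,1\Big]\qquad\text{and}\qquad\theta=\frac{1-\eta}{2\gamma}\in[0,1].$$
Let $A$ contain all vertices of color less than $a$, and each vertex of color $a$ independently with probability $1-\theta$. Then
$$\frac{\E|A|}{n^d}=1-\frac{k+\theta}{n}=1-\frac{k(k+1)}{n(k+\eta)}=\mu_n(\lambda).$$
Independently of $A$, take independent uniform variables $w_i(j)\in[0,1]$ for $1\le i\le d$ and $j\in\br{n}$. Choose $\tau\in[0,1]$ with $\PP(w_1(0)<w_1(1)+\tau)=\gamma$. Give the vertex $x$ the value $\sum_i w_i(x_i)$, increased by $\tau$ if $x$ has color $a$, and order the vertices by increasing value. Almost surely there are no ties.

Fix a vertex $x$ of color at least $a$. Let $S_i\in[0,n-1]$ be the number of its neighbors in direction $i$ that precede it or belong to $A$. This number depends only on $w_i$ and on which of these neighbors lie in $A$, so $S_1,\ldots,S_d$ are independent. If $x$ has color $a$, then $\E S_i=a+k\gamma=\lambda$. If $x$ has a larger color, then
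$$\E S_i=a+\frac{k-1}{2}+(1-\theta\gamma)=\lambda .$$
Since $r=\lambda d-\delta(n-1)d$, inequality \eqref{chernoff} for $\sum_iS_i/(n-1)$, with $\nu=d$, shows that $x$ is stuck with probability at most $2e^{-\delta^2d/3}=O(\delta)$. Lemma \ref{principle} completes the proof.
\end{proof}

We turn to intermediate thresholds, which are the main case. In the ordering by height, a vertex $x\in B$ lacks $r-\|x\|$ neighbors, and these shortfalls add up to $W$. An initially activated vertex of height close to $r$ helps about $r$ lower vertices, so we may hope that about $W/r$ such vertices suffice. A random choice achieves this only if the shortfalls are large enough for concentration. When they are not, we change the ordering so that nearly the same total shortfall is carried by far fewer vertices.

Put $L=\lfloor d^{1/25}\rfloor$ and $\eps=1/L$. Until the end of the proof of Lemma \ref{stars}, we assume that $d$ exceeds a large absolute constant and that
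\begin{equation}\label{range}
L^{12}\le r\le\Big(\frac12+\eps^2\Big)D .
\end{equation}
Then $(r-D/2)^+\le2\eps^2r$, so Lemma \ref{facts}(iii) gives
\begin{equation}\label{sbound}
s\le3\eps^2r .
\end{equation}

Let $k=\lfloor d/L^6\rfloor$. We write each vertex as $x=(z,y)$, where $z$ consists of the first $L^5k\le\eps d$ coordinates, and accordingly $X=(Z,Y)$. Let $N^+(x)$ be the set of neighbors $(z,y')$ of $x$ with $\|y'\|>\|y\|$. For $1\le j\le n-1$, let $p_j(y)$ be the number of components of $y$ that are at most $n-1-j$. Exactly $p_j(y)$ vertices of $N^+(x)$ have height $\|x\|+j$. Put $p_j=\E\,p_j(Y)$. We call $y$ {\sl typical} if
$$\|y\|\ge(1-3\eps)r\qquad\text{and}\qquad|p_j(y)-p_j|\le\eps d\ \text{ for }j=1,\ldots,n-1 .$$

\begin{lemma}\label{typical}
The tuple $Y$ is typical with probability $1-O(d^{-2})$.
\end{lemma}

\begin{proof}
Let $K=16s\ln d$ and $\nu=\eps r/K$. By \eqref{sbound}, $\nu\ge L/(48\ln d)$, and in particular $K\le\eps r$. By Lemma \ref{facts}(ii), all of $\sigma,X_1,\ldots,X_d$ are at most $K$ with probability $1-O(d^{-2})$. The sum of $\min\{X_i,K\}/K$ over the coordinates of $Z$ has expectation at most $\nu$. By Lemma \ref{NA}, it is at most $2\nu$ except with probability $2e^{-\nu/3}\le d^{-2}$. When all these events hold, $\|Z\|\le2\eps r$ and $\|Y\|=r-\sigma-\|Z\|\ge(1-3\eps)r$.

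Both $p_j$ and $p_j(Y)$ are nonincreasing in $j$. Split $\{1,\ldots,n-1\}$ into at most $d+1$ intervals on which $\lfloor p_j\rfloor$ is constant. By Lemma \ref{NA}, we have $|p_j(Y)-p_j|\le\eps d/2$ at all endpoints of these intervals, except with probability $4(d+1)e^{-\eps^2d/12}\le d^{-2}$. Monotonicity then gives $|p_j(Y)-p_j|\le\eps d/2+1\le\eps d$ for every $j$.
\end{proof}

The next definition describes the shortfalls that a random set can supply efficiently.

\begin{definition}\label{adm}
A function $f:V\to[0,2r]$ is {\sl admissible} if it has the following properties.
\begin{itemize}
\item[{\rm (i)}] For each $z$, there are numbers $c_{z,1},\ldots,c_{z,r}\ge0$ with $\sum_\ell(c_{z,\ell}-1)^+\le\eps d$ such that $f(z,y)=\sum_{\ell>\|y\|}c_{z,\ell}$ for all $y$.
\item[{\rm (ii)}] Every nonzero value of $f$ is at least $L^3$.
\item[{\rm (iii)}] $\sum_{x\in V}f(x)\le(1+13\eps)W$.
\item[{\rm (iv)}] For each $y$, we have $|\{z \,|\, f(z,y)>0\}|\le2\,|\{z \,|\, (z,y)\in B\}|$.
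\end{itemize}
\end{definition}

\begin{lemma}\label{cover}
If $f$ is admissible, then there is a set $A\subseteq V$ of size at most $(1+O(\eps))W/r$ such that $|A\cap N^+(x)|\ge f(x)$ for every $x\notin A$.
\end{lemma}

\begin{proof}
By Lemma \ref{facts}(iv), $p_j\ge d/3$ for $1\le j\le n/2$. Put $u_i=0$ for $i<0$, and define $u_0,u_1,\ldots$ successively by
\begin{equation}\label{renewal}
\sum_{j=1}^{n-1}p_ju_{i-j}=1\qquad\text{for }i=1,2,\ldots.
\end{equation}
Then $u_0=1/p_1$. Setting $p_n=0$ and subtracting consecutive equations, we find that $p_1u_i=\sum_{j=1}^{n-1}(p_j-p_{j+1})u_{i-j}$ for $i\ge1$. Hence all $u_i$ are nonnegative. It now follows from \eqref{renewal} that any $\lfloor n/2\rfloor$ consecutive terms have sum at most $3/d$. Since $n-1\le2\lfloor n/2\rfloor$,
\begin{equation}\label{window}
\sum_{j=1}^{n-1}u_{i-j}\le\frac6d\qquad\text{for every integer }i .
\end{equation}

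For $x=(z,y)$, define $\rho(x)=\sum_{\ell}c_{z,\ell}\,u_{\ell-\|y\|}$ and
$$H(x)=\sum_{x'\in N^+(x)}\rho(x')=\sum_{\ell>\|y\|}c_{z,\ell}\sum_{j=1}^{n-1}p_j(y)\,u_{\ell-\|y\|-j}.$$
By \eqref{renewal} and \eqref{window}, the inner sum is always at most $6$, and it differs from $1$ by at most $6\eps$ if $y$ is typical. Thus $H(x)\le6f(x)\le12r$ for every $x$, and
\begin{equation}\label{Hf}
|H(x)-f(x)|\le6\eps f(x)\qquad\text{if $y$ is typical.}
\end{equation}
By Lemma \ref{typical} and Definition \ref{adm}(iv), only $O(|B|/d^2)$ vertices $(z,y)$ with $f(z,y)>0$ have $y$ not typical. Also, each vertex $(z,y)$ lies in exactly $\|y\|$ of the sets $N^+(x)$. Using Definition \ref{adm}(iii) and Lemma \ref{facts}(i), we get
\begin{equation}\label{cost}
\sum_{(z,y)\in V}\|y\|\,\rho(z,y)=\sum_{x\in V}H(x)\le(1+6\eps)(1+13\eps)W+O\Big(\frac{r|B|}{d^2}\Big)=\big(1+O(\eps)\big)W .
\end{equation}

Suppose that $\|y\|\ge(1-3\eps)r$. Since $c_{z,\ell}\le(c_{z,\ell}-1)^++1$, it follows from \eqref{window} and $r\le(n-1)d$ that
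$$\rho(z,y)\le\eps d\cdot\frac6d+\sum_{0\le i\le3\eps r}u_i\le6\eps+\frac6d\Big(\frac{3\eps r}{n-1}+1\Big)\le\frac12 .$$
So we may form a random set $A_0$ by including each vertex $(z,y)$ with $\|y\|\ge(1-3\eps)r$ independently with probability $(1+8\eps)\rho(z,y)$. By \eqref{cost}, $\E|A_0|\le(1+O(\eps))W/r$.

Let $A_1$ be the set of vertices $x$ with $|A_0\cap N^+(x)|<f(x)$. Consider $x=(z,y)$ with $y$ typical and $f(x)>0$. All vertices of $N^+(x)$ are eligible for $A_0$. By \eqref{Hf} and Definition \ref{adm}(ii), the expectation of $|A_0\cap N^+(x)|$ is
$$(1+8\eps)H(x)\ge(1+\eps)f(x)\ge L^3 .$$
Hence \eqref{chernoff}, with $\delta=\eps/2$, gives $\PP(x\in A_1)\le2e^{-L/12}\le d^{-2}$. There are at most $2|B|$ such vertices. Counting also the vertices with $f(z,y)>0$ and $y$ not typical, we obtain $\E|A_1|=O(|B|/d^2)=O(\eps W/r)$. So some outcome of $A=A_0\cup A_1$ has the required properties.
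\end{proof}

It remains to find an ordering whose shortfalls are bounded by an admissible function.

\begin{lemma}\label{stars}
There are an ordering and an admissible function $f$ such that every vertex $x$ precedes all vertices of $N^+(x)$, and all but $O(|B|/d^2)$ vertices $x$ are preceded by at least $r-f(x)$ of their neighbors.
\end{lemma}

\begin{proof}
First, assume that $s\ge L^4$. Order the vertices by height, and let $f(x)=r-\|x\|+L^3$ on $B$ and $f(x)=0$ elsewhere. Definition \ref{adm}(i) holds with $c_{z,\ell}$ equal to $1$, $L^3+1$ or $0$ according as $\ell$ is less than, equal to or greater than $r-\|z\|$. Moreover, $\sum_xf(x)=W+L^3|B|\le(1+\eps)W$. The remaining requirements are immediate.

Next, assume that $s<L^4$. Split $z$ into blocks $z^1,\ldots,z^{L^5}\in\br{n}^k$. For each $t=1,\ldots,L^5$, fix a residue $\gamma_t$ modulo $k+1$; these residues will be chosen at the end. Call $v\in\br{n}^k$ a {\sl $t$-center} if
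$$\sum_{j=1}^k jv_j\equiv\gamma_t\pmod{k+1}\qquad\text{and}\qquad\wt(v)\ge\frac{L^6}{12}.$$
The {\sl leaves} of $v$ are the $\wt(v)$ tuples $v-e_i$ with $v_i\ge1$. A $t$-center together with its leaves is a {\sl $t$-star}. The modular sum of the leaf $v-e_i$ is $\gamma_t-i$. So a leaf is not a $t$-center, and it determines $i$ and hence $v$. Therefore the $t$-stars are pairwise disjoint.

Put two vertices in the same {\sl cell} if they have the same $y$ and, for every $t$, their $t$th blocks are equal or lie in the same $t$-star. Each cell is thus a product of stars and single points. For $x=(z,y)$, define
$$C(x)=\{t \,|\, z^t\text{ is a $t$-center}\},\qquad J(x)=\{t \,|\, z^t\text{ lies in a $t$-star}\},\qquad h(x)=\|x\|-|C(x)| .$$
Let $R(x)$ consist of the $\min\{|J(x)|,(r-h(x))^+\}$ smallest elements of $J(x)$. The functions $J$, $h$ and $R$ are constant on each cell. We shall reverse the stars indexed by $R(x)$. Set
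$$f(x)=\sum_{t\in R(x)\cap C(x)}\wt(z^t).$$
Order the vertices by increasing $h(x)$. Break ties by increasing size of the symmetric difference $R(x)\triangle C(x)$, and break the remaining ties arbitrarily.

We count the neighbors that precede a vertex. Let $x$ and $x'$ be adjacent with $\|x\|<\|x'\|$. As $|C(x')|\le|C(x)|+1$, we have $h(x)\le h(x')$. Equality holds exactly when $x'$ is obtained from $x$ by replacing a leaf $z^t$ with its center. In that case, $x$ and $x'$ lie in the same cell, and $x'\prec x$ if and only if $t\in R(x)$. In every other case, $x\prec x'$. In particular, $x$ precedes all vertices of $N^+(x)$. Compared with the ordering by height, $x$ loses $f(x)$ preceding neighbors and gains $|R(x)\setminus C(x)|$. So the number of neighbors that precede $x$ is
$$\|x\|-f(x)+|R(x)\setminus C(x)|\ge h(x)+|R(x)|-f(x).$$
This is at least $r-f(x)$ unless
\begin{equation}\label{exception}
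|J(x)|<r-h(x).
\end{equation}

We now check that $f$ is admissible. If $f(x)>0$, then $h(x)<r$ and
$$L^3\le\frac{L^6}{12}\le f(x)\le\|x\|\le h(x)+L^5\le2r .$$
This gives the required range and Definition \ref{adm}(ii). The sets $C(x)$ and $J(x)$ depend only on $z$, and $h(z,y)=h(z,0)+\|y\|$ with $h(z,0)\ge0$. If $t$ is the $j$th smallest element of $J(x)$, then $t\in R(x)$ if and only if $\|y\|<\ell_t$, where $\ell_t=r+1-j-h(z,0)\le r$. Let $c_{z,\ell}$ be the sum of $\wt(z^t)$ over all $t\in C(x)$ with $\ell_t=\ell$. Then $\sum_\ell c_{z,\ell}\le L^5k\le\eps d$, and (i) holds.

For a uniformly random vertex $x$ of a given cell and $t\in J(x)$, we have $\PP(t\in C(x))=1/(w_t+1)$, where $w_t\ge L^6/12$ is the number of leaves of the corresponding star. This has two consequences. First, the average of $f$ over the cell is
$$\sum_{t\in R(x)}\frac{w_t}{w_t+1}\le\big(r-h(x)\big)^+ .$$
Second, at least a $1-12\eps$ fraction of the vertices of the cell have $C(x)=\varnothing$, and so $\|x\|=h(x)$. Summing over the cells gives $\sum_xf(x)\le W/(1-12\eps)$, which implies (iii). Also, in every cell with $h<r$, at least half of the vertices lie in $B$. Since $y$ is constant on cells, (iv) follows.

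Finally, we choose the residues so that few vertices satisfy \eqref{exception}. That condition depends only on the cell and implies $h(x)<r$. Therefore, by the previous paragraph, the number of such vertices is at most
\begin{equation}\label{count}
2\,\big|\big\{x\in B \,\big|\, |J(x)|<r-\|x\|\big\}\big| .
\end{equation}
Call $x\in B$ {\sl good} if $r-\|x\|\le L^5/10$ and every block of $x$ has weight at least $L^6/12$ and at least $k/3$ components less than $n-1$. By Lemma \ref{facts}(iv), \eqref{range} and \eqref{sbound}, we have $\PP(X_1\ge1)\ge L^{12}/(5d)$. So each block of $X$ has expected weight at least $L^6/6$. By Lemma \ref{facts}(iv) again, its expected number of components less than $n-1$ is at least $k/2$. Furthermore, $16s\ln d\le L^5/10$. Lemmas \ref{NA} and \ref{facts}(ii) now show that $X$ is good with probability $1-O(d^{-2})$.

Choose the residues $\gamma_t$ independently and uniformly at random, and let $x$ be good. If $\gamma_t\equiv i+\sum_jjz^t_j$ for some $i$ with $z^t_i<n-1$, then $z^t+e_i$ is a $t$-center and $t\in J(x)$. Thus the independent events $t\in J(x)$ each have probability at least $k/(3(k+1))\ge1/4$. By \eqref{chernoff}, $\PP(|J(x)|<L^5/10)\le d^{-2}$. So the expectation of \eqref{count} is $O(|B|/d^2)$, and some choice of the residues achieves this bound.
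\end{proof}

We can now prove the two theorems stated in the introduction.

\begin{repmain}
There is an absolute constant $C_0$ such that, for all integers $n\ge2$, $d\ge1$ and $1\le r\le(n-1)d$,
$$M(n,d,r)\le m(K_n^d,r)\le\big(1+C_0d^{-1/25}\big)M(n,d,r).$$
\end{repmain}

\begin{proof}
The lower bound is Proposition \ref{lower}. The ordering by height shows that $B$ is a percolating set, so $m(K_n^d,r)\le(d+1)M_0(n,d,r)$ by Lemma \ref{facts}(i). By increasing $C_0$, we may therefore assume that $d$ exceeds any given absolute constant.

We claim that
\begin{equation}\label{sparse}
m(K_n^d,r)\le\big(1+O(\eps)\big)\frac Wr\qquad\text{if }\ r\le\Big(\frac12+\eps^2\Big)D .
\end{equation}
If $r\le L^{12}$, then $r^2/d\le\eps$ and Lemma \ref{small} applies. Otherwise \eqref{range} holds. Take the ordering and the function $f$ from Lemma \ref{stars}, and then the set $A$ from Lemma \ref{cover}. Apart from $O(|B|/d^2)=O(\eps W/r)$ exceptions, each vertex $x\notin A$ has at least $r-f(x)$ earlier neighbors and at least $f(x)$ later neighbors in $A$, so it is not stuck. Now \eqref{sparse} follows from Lemma \ref{principle}.

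Each piece of $\mu_n$ is concave and agrees with $(2\lambda-n+1)/n$ at its endpoints. Hence
\begin{equation}\label{chord}
\mu_n(\lambda)\ge\frac{2\lambda-n+1}{n}.
\end{equation}
For $r\ge(\frac12+\eps^2)D$, this gives $\mu_n(r/d)\ge\eps^2$. Since $d^{-1/3}\le\eps^3$, Lemma \ref{large} yields
\begin{equation}\label{dense}
m(K_n^d,r)\le\big(1+O(\eps)\big)\mu_n(r/d)\,n^d\qquad\text{if }\ r\ge\Big(\frac12+\eps^2\Big)D .
\end{equation}
We have $W/r=M_0(n,d,r)\le M(n,d,r)$, and $\mu_n(r/d)n^d\le M(n,d,r)$ by Lemma \ref{large}. As $\eps\le2d^{-1/25}$, the theorem follows from \eqref{sparse} and \eqref{dense}.
\end{proof}

\begin{repexplicit}
Let $d$ tend to infinity, and let the integers $n\ge2$ and $1\le r\le(n-1)d$ depend on $d$ arbitrarily.
\begin{itemize}
\item[{\rm (i)}] If $r\le nd/2$, then $m(K_n^d,r)=(1+o(1))\,m_e(K_n^d,r)/r$.
\item[{\rm (ii)}] If $r\ge\alpha(n-1)d$ for a fixed $\alpha>1/2$, then $m(K_n^d,r)=(1+o(1))\,\mu_n(r/d)\,n^d$.
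\end{itemize}
\end{repexplicit}

\begin{proof}
By \eqref{me}, $m_e(K_n^d,r)=W$. The lower bounds follow from Proposition \ref{lower} and Lemma \ref{large}, and the upper bound in (ii) is \eqref{dense}. If $D/2\le r\le nd/2$, then
$$\mu_n(r/d)\,n^d=\Big(1-\frac{D}{2r}\Big)n^d=\frac1r\sum_{x\in V}\big(r-\|x\|\big)\le\frac Wr .$$
So \eqref{sparse} and \eqref{dense} together give the upper bound in (i).
\end{proof}

\begin{remark}
The remaining claims of the introduction follow by estimating $W$. If $n=2$ and $r/d\to\alpha<1/2$, then dominated convergence gives
$$\frac{W}{\binom{d}{r-1}}\to\sum_{j\ge0}(j+1)\Big(\frac{\alpha}{1-\alpha}\Big)^j=\Big(\frac{1-\alpha}{1-2\alpha}\Big)^2,$$
which proves \eqref{linear}. Now fix $n$. The height of a uniformly random vertex of $V$ has mean $D/2$ and variance $d(n^2-1)/12$. For $r=\lceil D/2\rceil$, the central limit theorem and uniform integrability give $W=(1+o(1))n^d\sqrt{d(n^2-1)/(24\pi)}$, which proves \eqref{majority}. If $r/d\to\lambda>n/2$, then $W/r=(1+o(1))\frac{2\lambda-n+1}{2\lambda}n^d$. In that case, \eqref{chord} shows that $m(K_n^d,r)$ exceeds the bound \eqref{edge} by a factor of at least $2\lambda/n-o(1)$.
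\end{remark}

Our last result shows that the asymptotic formula does need the dimension to grow. It also improves the constants $1/24$ and $1/16$ obtained in \cite{bid} for $d=3$.

\begin{proposition}
There is a constant $c>0$ such that, for $n\ge r$ and $r$ sufficiently large,
$$M(n,3,r)=\frac{2\sqrt3-3}{9}\,r^3+O(r^2)\qquad\text{and}\qquad M(n,3,r)+cr^3\le m(K_n^3,r)\le\frac{r^3}{18}+O(r^2).$$
\end{proposition}

\begin{proof}
Write $a=\alpha r$ and $b=r-3a$. Then $M_a(n,3,r)$ is the sum over $V$ of the monotone function $(1-\sum_i(x_i-a)^+/b)^+$. Comparing it with an integral gives
$$M_a(n,3,r)=\sum_{i=0}^3\binom3i\frac{a^{3-i}b^i}{(i+1)!}+O(r^2)=\frac{1+3\alpha-9\alpha^2-3\alpha^3}{24}\,r^3+O(r^2).$$
The coefficient of $r^3$ is largest at $\alpha_0=2/\sqrt3-1<1/6$, where it equals $(2\sqrt3-3)/9$.

For the upper bound, order the vertices by height and let $A=\{x\in B \,|\, \|x\|\equiv r-1\pmod3\}$. This set has size $r^3/18+O(r^2)$. A vertex of $B\setminus A$ has height $r-1-j$ for some $j$ not divisible by $3$, and it has $3\lceil j/3\rceil\ge j+1$ later neighbors in $A$. So no vertex is stuck.

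For the lower bound, let $A$ be any percolating set, and call a maximal clique {\sl heavy} if it contains at least $r/4$ vertices of $A$. List the vertices outside $A$ in order of activation, followed by those of $A$. Put $j=\lfloor r/12\rfloor$. By Theorem \ref{order}, with $b=1$ and $g(k)=\mathbf{1}_{k\ge j}$, at least $j^3$ vertices $v$ satisfy $\kappa_i(v)<j$ for $i=1,2,3$. Each such $v$ lies in a heavy clique. Indeed, if $v\notin A$, then $v$ has at least $r-3j\ge3r/4$ neighbors in $A$. If $v\in A$, then every maximal clique through $v$ has fewer than $j$ vertices outside $A$. A clique contains at most $j$ of these vertices, so there are at least $j^2$ heavy cliques. At least $j^2/3$ of them have the same direction $i$, and these are pairwise disjoint.

Now repeat the proof of Proposition \ref{lower}, with the ordering used there and with $a=\lfloor\alpha_0r\rfloor$. Each of these heavy cliques contains at least $r/20-1$ vertices $v\in A$ with $\kappa_i(v)\ge r/5$. Such a vertex contributes at most $b-r/30$, rather than $b$, to the left hand side of \eqref{ineq}. Hence $|A|\ge M_a(n,3,r)+\Omega(r^3)$. Since $M_a(n,3,r)=M(n,3,r)+O(r^2)$, the proof is complete.
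\end{proof}

Two problems remain open: the leading constant of $m(K_n^d,r)$ for fixed $d\ge3$ and $n\ge r\to\infty$, and an exact formula valid for all parameters.

\begin{thebibliography}{99}

\bibitem{ack} E. Ackerman, O. Ben-Zwi and G. Wolfovitz, Combinatorial model and bounds for target set selection, {\sl Theoret. Comput. Sci.} {\bf 411} (2010), 4017--4022.

\bibitem{balister} P. Balister, B. Bollob\'as, J. Lee and B. Narayanan, Line percolation, {\sl Random Structures Algorithms} {\bf 52} (2018), 597--616.

\bibitem{balbol} J. Balogh and B. Bollob\'as, Bootstrap percolation on the hypercube, {\sl Probab. Theory Related Fields} {\bf 134} (2006), 624--648.

\bibitem{ber} G. B\'erczi and A.Z. Wagner, A note on small percolating sets on hypercubes via generative AI, preprint, 2024.

\bibitem{bid} M.R. Bidgoli, A. Mohammadian and B. Tayfeh-Rezaie, Percolating sets in bootstrap percolation on the Hamming graphs and triangular graphs, {\sl European J. Combin.} {\bf 92} (2021), 103256.

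\bibitem{cha} J. Chalupa, P.L. Leath and G.R. Reich, Bootstrap percolation on a Bethe lattice, {\sl J. Phys. C} {\bf 12} (1979), L31--L35.

\bibitem{efron} B. Efron, Increasing properties of P\'olya frequency functions, {\sl Ann. Math. Statist.} {\bf 36} (1965), 272--279.

\bibitem{gra} R.L. Graham and N.J.A. Sloane, Lower bounds for constant weight codes, {\sl IEEE Trans. Inform. Theory} {\bf 26} (1980), 37--43.

\bibitem{ham} L. Hambardzumyan, H. Hatami and Y. Qian, Lower bounds for graph bootstrap percolation via properties of polynomials, {\sl J. Combin. Theory Ser. A} {\bf 174} (2020), 105253.

\bibitem{joag} K. Joag-Dev and F. Proschan, Negative association of random variables with applications, {\sl Ann. Statist.} {\bf 11} (1983), 286--295.

\bibitem{kuz} N.N. Kuzyurin, Minimal coverings and maximal packings of $(k-1)$-subsets by $k$-subsets, {\sl Mat. Zametki} {\bf 21} (1977), 565--571.

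\bibitem{mir} M. Miralaei, A. Mohammadian and B. Tayfeh-Rezaie, Bootstrap percolation on the Hamming graphs, {\sl Discrete Math.} {\bf 349} (2026), 114713.

\bibitem{mor} N. Morrison and J.A. Noel, Extremal bounds for bootstrap percolation in the hypercube, {\sl J. Combin. Theory Ser. A} {\bf 156} (2018), 61--84.

\bibitem{noel} J.A. Noel, Optimal and near-optimal constructions for bootstrap percolation in hypercubes, preprint, 2026, arXiv:2604.15534.

\end{thebibliography}

\end{document}
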